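\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\overline{\Gamma}}

\begin{document}

\title{A computer-free classification of a family of Neumaier graphs on 48 vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Bruyn, Evans, Goryainov and Koolen constructed a family of edge-regular graphs and showed by computer that it contains exactly 1063 nonisomorphic Neumaier graphs with parameters $(48,14,2;1,4)$, of which exactly 25 have five distinct eigenvalues. We give a short proof by hand. Both numbers come from counting orbits of a dihedral group of order 8, and the graphs with five eigenvalues are those built from three Hadamard matrices of order 4.
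\end{abstract}

\section{Introduction} \label{sec1}

A graph is {\em edge-regular} with parameters $(v,k,\lambda)$ if it has $v$ vertices, is $k$-regular, and each edge lies in $\lambda$ triangles. A clique is {\em regular} with {\em nexus} $e>0$ if each vertex outside it has $e$ neighbours in it. A noncomplete edge-regular graph with such a clique of size $s$ is a {\em Neumaier graph} with parameters $(v,k,\lambda;e,s)$.

Neumaier \cite{Ne} asked whether these graphs are always strongly regular, and Greaves and Koolen \cite{GK} showed that they are not. For later constructions, see \cite{ACDKV,EGKM}. A Neumaier graph cannot have exactly four distinct eigenvalues \cite{ADDK}. The first examples with five are due to De Bruyn, Evans, Goryainov and Koolen \cite{DEGK}, who found 25 of them among the 1063 Neumaier graphs on 48 vertices in a new family. Their proof runs isomorphism tests on 319488 graphs and computes the characteristic polynomials. They also derive the spectrum of the 25 graphs from a $9\times 9$ matrix. Greaves and Tan \cite{GT} have since obtained infinitely many Neumaier graphs with five eigenvalues from Hadamard matrices and Latin squares. Those graphs have at least 280 vertices, so their result does not cover the classification in \cite{DEGK}.

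Here we prove that classification (Theorem \ref{main}) without a computer and without assuming any result of \cite{DEGK}. Each graph in the family consists of three layers. We show that the layers and their gluing can be recovered from the graph, after which isomorphism testing reduces to Burnside's lemma. We find the spectrum from explicit eigenvectors, and one positivity argument excludes the remaining 1038 graphs. Their individual spectra, tabulated in \cite{DEGK}, are not needed and are not recomputed.

The construction is that of \cite{DEGK}. The counting arguments in Lemma \ref{basic} and the division into four kinds of strips in Lemma \ref{unbal} also originate there. The other tools are standard: cutting a triangulated surface into annuli (compare \cite{Al}), and describing matchings by signs and splitting functions into even and odd parts, as for 2-lifts \cite{BL}.

Section \ref{sec2} puts the family in coordinates and states the result. Section \ref{sec3} describes the layers, Section \ref{sec4} counts the graphs, and Section \ref{sec5} treats the eigenvalues. The mere existence of a Neumaier graph with five eigenvalues needs only Theorem \ref{constr}, Proposition \ref{spec} and the example following it.

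\section{The family in coordinates} \label{sec2}

Let $\lambda,\mu,\nu$ be positive integers with $\mu\nu=\lambda+2$. Consider the quadruples $(w,x,y,z)\in\Z_\nu\times\Z_\mu\times\Z_\mu\times\Z_\lambda$. An {\em $x$-block} is obtained by fixing $(w,x)$, and a {\em $y$-block} by fixing $(w,y)$. A {\em layer} is an edge-regular graph on these quadruples, with parameters $(\mu\lambda(\lambda+2),\lambda(\mu+1),\lambda)$, in which all blocks are independent sets.

Given layers $\Gamma_i$, $i\in\Z_3$, write $(i,w,x,y,z)$ for the vertices of $\Gamma_i$. The graph $\G=\G(\Gamma_0,\Gamma_1,\Gamma_2)$ is their disjoint union together with all edges
\[ (i,w,x,y,z)\sim(i+1,w,y,y',z'). \]

This is exactly the family of \cite{DEGK}. There, $\Gamma_i$ carries a partition $\Omega_i$ with two refinements $\mathcal P_i$, $\mathcal P_i'$, and each part of $\mathcal P_i$ is joined to its image under a bijection $\mathcal P_i\to\mathcal P_{i+1}'$. The three bijections respect the partitions $\Omega_i$ and compose to the identity on them, so the parts of the $\Omega_i$ can be numbered consistently by $w$. Inside each of these, number the parts of $\mathcal P_i$ by $y$, and give their images the same numbers $x$. Finally, $z$ numbers the $\lambda$ vertices with given $w,x,y$.

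\begin{theorem}[\cite{DEGK}] \label{constr}
The graph $\G$ is edge-regular with parameters $(3\mu\lambda(\lambda+2),(3\mu+1)\lambda,\lambda)$. Every clique of size $\lambda+2$ is regular with nexus $1$.
\end{theorem}
\begin{proof}
The neighbours of a vertex in either of the other two layers form a block. This gives the degree, and shows that a triangle with two vertices in one layer lies in that layer. So an edge inside a layer lies in $\lambda$ triangles. The common neighbours of $(i,w,x,y,z)$ and $(i+1,w,y,y',z')$ are the $\lambda$ vertices $(i+2,w,y',x,z'')$.

An edge of a clique $C$ of size $\lambda+2$ has all its triangles inside $C$, so no outside vertex has two neighbours in $C$. The number of edges leaving $C$ is $(\lambda+2)(3\mu\lambda-1)$, which equals the number of outside vertices.
\end{proof}

From now on $\lambda=\mu=\nu=2$, so that $w,x,y,z\in\F_2$.

\begin{theorem} \label{main}
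Up to isomorphism, exactly $1063$ of the graphs $\G$ are Neumaier graphs, all with parameters $(48,14,2;1,4)$. Exactly $25$ of these have five distinct eigenvalues, and their spectrum is $14^1\,6^1\,2^{26}\,(-2)^{12}\,(-6)^8$.
\end{theorem}

\section{Description of the layers} \label{sec3}

Put $c:=x+y$. In a layer, fixing $w$ gives a {\em side}, fixing $(w,c)$ gives a {\em square}, and fixing $(w,x,y)$ gives a {\em pair} of {\em twins}. Two pairs on the same side form a block if and only if they lie in different squares. A {\em swap} interchanges the labels of two twins. Edges between the two sides are {\em cross edges}. The {\em local graph} of a vertex, induced on its neighbours in the layer, is 2-regular on six vertices. It is therefore $C_6$ or $2K_3$, and contains no 4-cycle.

\begin{lemma} \label{basic}
In every layer the following hold.
\begin{enumerate}
\item[$(i)$] The edges inside a side join the two pairs of each square completely. So each side consists of two disjoint $4$-cycles.
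\item[$(ii)$] The four neighbours of a vertex on the other side form either an edge in each square, or a $3$-vertex path in one square and a single vertex in the other. In particular, the layer is connected.
\end{enumerate}
Call a vertex {\em balanced} in the first case of $(ii)$, and a layer {\em balanced} if all its vertices are.
\begin{enumerate}
\item[$(iii)$] A layer containing a $4$-clique is balanced.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) As blocks are independent, these 16 edges are the only possible ones inside the sides. Each of the $16\cdot6\cdot2/6=32$ triangles contains such an edge, and each edge lies in two triangles. So all 16 are present.

(ii) The two neighbours of a vertex in its own square are nonadjacent, so they lie on four of the six edges of its local graph. The other four neighbours thus span exactly two edges, which leaves the stated possibilities.

(iii) A vertex in a 4-clique has local graph $2K_3$. So it is balanced, and all its neighbours lie in 4-cliques. Now use connectedness.
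\end{proof}

In a balanced layer, each pair on side $0$ is joined to each pair on side $1$ by a perfect matching. Label pairs by $(c,y)$ on side $0$ and by $(c',y')$ on side $1$. The cross edges are then given by an equation $z+z'=f(c,y,c',y')$. We call a balanced layer {\em Hadamard} if the $4\times4$ matrix $H=((-1)^f)$, with rows indexed by $(c,y)$ and columns by $(c',y')$, satisfies $HH^T=4I$.

\begin{lemma} \label{bal}
Up to swaps, the balanced layers correspond bijectively to the functions
\begin{equation} \label{eqf}
f=\alpha\,cc'+\gamma\,yy'+\beta_0(c)\,yc'+\beta_1(c')\,cy',
\end{equation}
with $\alpha,\gamma\in\F_2$ and $\beta_0,\beta_1:\F_2\to\F_2$, for which either $\gamma=1$, or $\gamma=0$ and $\beta_0=\beta_1=1$. The layer contains a $4$-clique if and only if $\gamma=0$. It is Hadamard if and only if $\beta_0,\beta_1$ are constant and $\alpha\gamma+\beta_0\beta_1=1$.
\end{lemma}
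\begin{proof}
For any $f$, the graph is 6-regular and each cross edge lies in two triangles, one through each of the squares it meets. The edges of the square $c$ on side $0$ lie in two triangles if and only if $f(c,0,c',y')+f(c,1,c',y')$ takes each value twice, that is, is a nonconstant affine function of $(c',y')$. The same holds with the sides interchanged.

Write $f$ as a multilinear polynomial. Swaps add arbitrary functions of $(c,y)$ and of $(c',y')$, so we discard the monomials involving only one side. The above sums are affine precisely when no monomial is divisible by $yc'y'$ or $cyy'$, which gives (\ref{eqf}). They then equal $\gamma y'+\beta_0(c)c'$ and $\gamma y+\beta_1(c')c$, and these are nonconstant exactly in the stated cases.

A 4-clique consists of an edge on each side. It exists if and only if, for some $c,c'$, the function $f$ is a function of $y$ plus a function of $y'$. This means $\gamma=0$.

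If $H$ is Hadamard, then orthogonality of the rows $(0,0)$ and $(1,0)$ makes $\alpha c'+\beta_1(c')y'$ affine. So $\beta_1$ is constant, and by symmetry so is $\beta_0$. For constant $\beta_0,\beta_1$, the function $f$ is a bilinear form, and $H$ is Hadamard if and only if its determinant $\alpha\gamma+\beta_0\beta_1$ is nonzero.
\end{proof}

We call the layers with $\gamma=0$ {\em rook layers}. There are two of them up to swaps, and both are Hadamard.

To describe the other layers, arrange the four squares in a ring, alternating between the sides. Let $o$ denote one of the two orientations of this ring, and $\overline B$ the complement of a block $B$ in its side.

\begin{lemma} \label{unbal}
Up to swaps, the unbalanced layers fall into six types. Within a type, they correspond bijectively to the following data, where $B_w$ is any block on side $w$:
\begin{enumerate}
\item[$(U1)$] two types: $(B_0,B_1)$;
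\item[$(U2)$] one type: $(B_0,B_1,o)$;
\item[$(U3)$] three types: $(B_0,B_1,o)$, identified with $(\overline{B_0},\overline{B_1},-o)$.
\end{enumerate}
A relabelling of the vertices that maps blocks to blocks preserves the type and acts naturally on the data.
\end{lemma}
\begin{proof}
An edge $uv$ of a square has one common neighbour in each square of the other side. Indeed, two common neighbours in one square are not adjacent, by Lemma \ref{basic}(iii). Nor are they twins, since $u$ would then have three neighbours in that square, forming with $v$ a 4-cycle in the local graph of $u$.

Consider the {\em strip} induced on two squares $Q,Q'$ from different sides. It has eight triangles, one on each edge of $Q$ and $Q'$, and each of its cross edges lies in two of them. Walk from triangle to triangle over cross edges until the walk closes. At each step, one end of the current cross edge moves along an edge of its square, and no such edge is used twice. So each end stays fixed or goes round once. Neither stays fixed, because no vertex has four neighbours in a square.

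Record moves in $Q$ by $\mathsf a$ and moves in $Q'$ by $\mathsf b$. The strip is described by a cyclic word with four letters of each sort. By Lemma \ref{basic}(ii), no three consecutive letters are equal. Up to rotation and reversal, there is one such word with four runs of $\mathsf a$, one with two runs, and two with three runs. They are listed in Table \ref{tab1}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|cccc|c|}
\hline
Kind & Word & \multicolumn{4}{c|}{Neighbourhoods in $Q'$} & Degrees \\
\hline\hline
0 & $\mathsf{abababab}$ & 01 & 12 & 23 & 30 & $2,2,2,2$ \\
I & $\mathsf{aabbaabb}$ & 012 & 2 & 230 & 0 & $3,1,3,1$ \\
II & $\mathsf{aabbabab}$ & 012 & 23 & 30 & 0 & $3,2,2,1$ \\
III & $\mathsf{aababbab}$ & 012 & 23 & 3 & 30 & $3,2,1,2$ \\
\hline
\end{tabular}
\caption{The strips. The vertices of $Q$ are taken in cyclic order, $Q'$ is the cycle $0123$, and degrees count the cross edges of the strip.} \label{tab1}
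\end{table}

Up to the symmetries of a 4-cycle, each degree pattern is the same on $Q'$ as on $Q$, and is invariant under $d\mapsto4-d$. As every vertex lies on four cross edges, all four strips have the same kind, and this is not kind 0. Conversely, each strip in the table has one triangle on each square edge and two on each cross edge. So any four strips of one kind that give a 6-regular graph form a layer.

Choose $o$, and in each square {\em mark} the pair containing a vertex with three neighbours in the next square. The marks can be chosen freely, and they determine all degrees up to swaps. The marked pairs on side $w$ form a block $B_w$. Reversing $o$ preserves the marks in kind III and complements them in kinds I and II.

By the table, the degrees determine the strips apart from the following perfect matchings, which are arbitrary. In kind II there are none. In kind III they join the unmarked pairs of consecutive squares. In kind I they join the marked pairs of consecutive squares, and also the unmarked pairs. This gives zero, one or two closed chains of four matchings. Swaps within a chain preserve the degrees, and the only invariant of a chain under these swaps is whether it is an 8-cycle ({\em twisted}) or two 4-cycles.

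Kind III, twisted or not, now gives (U1). Kind I with exactly one twisted chain gives (U2), where $o$ is the orientation that marks the twisted chain. Kind II, and kind I with zero or two twisted chains, give (U3). The last assertion holds because the construction of the data uses only the graph and its blocks.
\end{proof}

\section{Enumeration of the Neumaier graphs} \label{sec4}

A regular clique in $\G$ has size $s\le4$ and satisfies $s(15-s)=e(48-s)$, which forces $s=4$ and $e=1$. A 4-clique has two vertices in one layer, and so lies in that layer. Hence, by Theorem \ref{constr} and Lemmas \ref{basic} and \ref{bal}, {\em $\G$ is a Neumaier graph if and only if it has a rook layer.}

We use the following relabellings of a layer: $\xi_w$ adds $1$ to $x$ on side $w$, $\eta_w$ adds $1$ to $y$ on side $w$, $\tau$ adds $1$ to $w$, and $\sigma$ interchanges $x$ and $y$.

\begin{lemma} \label{iso}
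Two triples of layers give isomorphic graphs if and only if one arises from the other by one move $(M1)$, followed by moves $(M2)$--$(M4)$:
\begin{enumerate}
\item[$(M1)$] permute the layers, applying $\sigma$ to all three if the permutation is odd;
\item[$(M2)$] apply $\tau$ to all three layers;
\item[$(M3)$] apply $\eta_w$ to $\Gamma_i$ and $\xi_w$ to $\Gamma_{i+1}$;
\item[$(M4)$] apply a swap to one layer.
\end{enumerate}
\end{lemma}
\begin{proof}
Each move preserves the rule for the edges between layers, so it gives an isomorphic graph. Conversely, the neighbourhood of a vertex $v$ in $\G$ induces the disjoint union of its local graph in its own layer, which has no 4-cycle, and two 4-cycles from the other layers. So an edge $uv$ joins different layers if and only if $u$ lies on a 4-cycle in this neighbourhood. Isomorphisms therefore preserve the edges inside layers, whose components are the three layers. They also preserve the remaining edges, whose components are the sets $w=0$ and $w=1$.

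After (M1) and (M2), we may thus assume that an isomorphism preserves $i$ and $w$. It permutes the $y$-blocks of $\Gamma_i$, these being the neighbourhoods in $\Gamma_i$ of the vertices of $\Gamma_{i+1}$. After (M3) it preserves $y$. It then preserves $x$, which is the $y$-coordinate of the neighbours in the preceding layer. What remains is a product of swaps.
\end{proof}

Substitution in (\ref{eqf}) gives the action on balanced layers, up to swaps:
\begin{itemize}
\item $\xi_w$ replaces $\beta_w(t)$ by $\beta_w(t+1)$;
\item $\xi_w\eta_w$ adds $\beta_w(0)+\beta_w(1)$ to $\alpha$;
\item $\tau$ interchanges $\beta_0$ and $\beta_1$;
\item $\sigma$ adds $\gamma+\beta_0(1)+\beta_1(1)$ to $\alpha$, and adds $\gamma$ to both $\beta_0$ and $\beta_1$.
\end{itemize}
In particular, all of these fix each of the two rook layers.

Let $\mathcal L$ be the set of non-rook layers modulo swaps, $\xi_0$ and $\xi_1$. The dihedral group $D=\langle\eta_0,\eta_1,\tau\rangle$ of order 8 acts on $\mathcal L$, and $\sigma$ permutes the $D$-orbits. Let $n_1$ be the number of $D$-orbits, $n_2$ their number modulo $\sigma$, and $n_3$ the number of $D$-orbits on multisets of size two from $\mathcal L$.

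\begin{lemma} \label{count}
The number of nonisomorphic Neumaier graphs $\G$ is $4+(n_1+2n_2)+2n_3$. The same formula counts those with three Hadamard layers, if $\mathcal L$ is replaced by its subset of Hadamard classes.
\end{lemma}
\begin{proof}
We apply Lemma \ref{iso}. Three rook layers form a multiset of size three from a set of size two, giving 4 graphs.

Suppose that $\Gamma_0$ is the only non-rook layer. The moves keeping it in position $0$ allow any of $\xi_w,\eta_w,\tau$ on $\Gamma_0$, and allow $\sigma$ together with an interchange of the rook layers. This gives $n_1$ graphs with different rook layers and $2n_2$ with equal ones.

Suppose that $\Gamma_0$ is the only rook layer, for which there are two choices. Consider $(\Gamma_1,\sigma\Gamma_2)$. The moves allow swaps and $\xi_w$ on either entry separately, $\eta_w$ and $\tau$ on both simultaneously, and an interchange of the entries. This gives $2n_3$ graphs.

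All moves preserve the Hadamard property, so the last claim follows too.
\end{proof}

\begin{proposition} \label{1063}
Up to isomorphism there are $1063$ Neumaier graphs $\G$, and $25$ of them have three Hadamard layers.
\end{proposition}
\begin{proof}
Put $T=\{0,1,*\}$. We attach a symbol $(s_0,s_1)\in T^2$ to each element of $\mathcal L$. In all cases $\tau$ interchanges the two entries.

For a balanced layer, $s_w$ is the value of $\beta_w$ if this function is constant, and $*$ otherwise. The classes are the triples $(\alpha,s_0,s_1)$, and $\eta_w$ adds $1$ to $\alpha$ if $s_w=*$ and does nothing otherwise.

For an unbalanced layer, $s_w$ is the value of $y$ on $B_w$ if $B_w$ is a $y$-block, and $*$ otherwise. Now $\eta_w$ interchanges $0$ and $1$ in entry $w$. The map $\xi_w$ interchanges the two $x$-blocks on side $w$ and fixes all other blocks. Each of $\xi_w,\eta_w,\tau$ reverses $o$. Hence:
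\begin{itemize}
\item A type in (U1) gives the set $T^2$.
\item The type (U2) gives $T^2$ with the point $(*,*)$ doubled. Indeed, if $s_w\ne*$, then $\xi_w$ changes only $o$, so the symbol determines the class. For $(*,*)$ there are two classes, distinguished by the sum modulo 2 of $o$ (regarded as a bit) and the values of $x$ on $B_0$ and $B_1$. Each of $\eta_0,\eta_1,\tau$ interchanges these two.
\item A type in (U3) gives $T^2$ modulo $\eta_0\eta_1$, since the extra identification acts as $\eta_0\eta_1$ on symbols and merges the two copies of $(*,*)$.
\end{itemize}
The numbers of fixed points can now be read off; see Table \ref{tab2}.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|c|}
\hline
$g\in D$ & $1$ & $\eta_0$ & $\eta_0\eta_1$ & $\tau$ & $\eta_0\tau$ \\
Size of conjugacy class & 1 & 2 & 1 & 2 & 2 \\
\hline\hline
Balanced & 18 & 12 & 10 & 6 & 4 \\
(U1), counted twice & 9 & 3 & 1 & 3 & 1 \\
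(U2), counted once & 10 & 2 & 2 & 2 & 2 \\
(U3), counted three times & 5 & 3 & 5 & 3 & 1 \\
\hline
Total $\chi(g)$ & 61 & 29 & 29 & 23 & 11 \\
$(\chi(g)^2+\chi(g^2))/2$ & 1891 & 451 & 451 & 295 & 75 \\
\hline
\end{tabular}
\caption{Fixed points on $\mathcal L$ and, in the last row, on multisets of size two.} \label{tab2}
\end{table}

By Burnside's lemma, the number of orbits is the average number of fixed points. So
\begin{align*}
n_1&=(61+2\cdot29+29+2\cdot23+2\cdot11)/8=27,\\
n_3&=(1891+2\cdot451+451+2\cdot295+2\cdot75)/8=498.
\end{align*}
Each of the six unbalanced types has three orbits, according to the number of $x$-blocks among $B_0,B_1$, and $\sigma$ fixes one of the three. On balanced symbols $\sigma$ interchanges $0$ and $1$. The balanced orbits it fixes are the two with $\{s_0,s_1\}=\{0,1\}$ and the one with $s_0=s_1=*$. Thus $\sigma$ fixes 9 orbits, and $n_2=(27+9)/2=18$. The total is
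\[ 4+(27+2\cdot18)+2\cdot498=1063. \]

By Lemma \ref{bal}, the Hadamard classes in $\mathcal L$ correspond to the four symbols in $\{0,1\}^2$. Here $\eta_0$ and $\eta_1$ act trivially, so $n_1=3$ and $n_2=2$. Of the ten multisets of size two, $\tau$ fixes four, so $n_3=7$. The total is $4+7+14=25$.
\end{proof}

\section{Determination of the graphs with five eigenvalues} \label{sec5}

Let $A$ be the adjacency matrix of $\G$, acting on real functions on the vertices. Let $S_{i,w}$ be side $w$ of $\Gamma_i$. We make three observations, valid for arbitrary layers.

\medskip\noindent (a) A vertex of $S_{i,w}$ has two neighbours in $S_{i,w}$ and four in each of $S_{i\pm1,w}$ and $S_{i,w+1}$. So the functions that are constant on sides give the eigenvalues $10\pm4$ once and $-2\pm4$ twice, that is, $14^1\,6^1\,2^2\,(-6)^2$.

\medskip\noindent (b) Call a function {\em odd} if it takes opposite values on twins. Only cross edges distinguish twins, so $A$ preserves the odd functions supported on a balanced layer $\Gamma_i$. It acts on them as $\left(\begin{smallmatrix}0&H_i\\H_i^T&0\end{smallmatrix}\right)$, where $H_i$ is the sign matrix of $\Gamma_i$. The eigenvalues are plus and minus the singular values of $H_i$. These singular values are at most 4, and they all equal 2 if and only if $\Gamma_i$ is Hadamard.

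\medskip\noindent (c) Let $X_{i,w}$, $Y_{i,w}$, $Z_{i,w}$ equal $(-1)^x$, $(-1)^y$, $(-1)^{x+y}$ on $S_{i,w}$ and vanish elsewhere. At all vertices of $S_{0,w}\cup S_{1,w}\cup S_{2,w}$, the adjacency rules give
\begin{equation} \label{eqA}
\begin{gathered}
AZ_{i,w}=2Z_{i,w},\\
AY_{i,w}=-2Y_{i,w}+4X_{i+1,w},\qquad AX_{i+1,w}=-2X_{i+1,w}+4Y_{i,w}.
\end{gathered}
\end{equation}

\begin{proposition} \label{spec}
If all three layers are Hadamard, then $\G$ has spectrum $14^1\,6^1\,2^{26}\,(-2)^{12}\,(-6)^8$.
\end{proposition}
\begin{proof}
Every vertex has one neighbour in each pair on the other side of its layer. So (\ref{eqA}) also holds at the remaining vertices, where all terms vanish. The functions $Z_{i,w}$ and $Y_{i,w}\pm X_{i+1,w}$ therefore contribute $2^{12}(-6)^6$. Together with the six functions from (a), they form a basis of the functions that are constant on pairs. By (b), the odd functions contribute $2^{12}(-2)^{12}$.
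\end{proof}

\noindent\textbf{Example.} Take three layers in which $(w,x,y,z)\sim(w,x+1,y+1,z')$ for all $z,z'$, and $(0,x,y,z)\sim(1,x',y',z+xy'+x'y)$. This is the rook layer $f=yc'+cy'$. It is Hadamard and contains the 4-clique $\{(w,t,t,0):w,t\in\F_2\}$. So $\G$ is a Neumaier graph with five eigenvalues.

\begin{proposition} \label{conv}
If $\G$ is a Neumaier graph with exactly five distinct eigenvalues, then all three layers are Hadamard.
\end{proposition}
\begin{proof}
By (a), and by (b) applied to a rook layer, the eigenvalues are $14,6,2,-2,-6$. So $A+6I$ is positive semidefinite. Put $g=Y_{i,w}-X_{i+1,w}$. By (\ref{eqA}), $(A+6I)g$ vanishes on the support of $g$. Thus $g^T(A+6I)g=0$, and hence $(A+6I)g=0$.

Evaluate this on $S_{i,w+1}$ and $S_{i+1,w+1}$, for all $i$ and $w$. We find that every vertex has exactly two neighbours in each block on the other side of its layer. An unbalanced vertex is adjacent to a whole pair in one square and to a vertex in the other square, and these three vertices lie in one block. So all layers are balanced. By (b), each singular value of each $H_i$ is an eigenvalue of $A$ in $[0,4]$, and so equals 2.
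\end{proof}

Theorem \ref{main} follows from Propositions \ref{1063}, \ref{spec} and \ref{conv}.

\medskip\noindent\textbf{Remark.} Applied to a single Hadamard layer, the same functions give the eigenvalues $6,2,-2$. So such a layer is strongly regular with parameters $(16,6,2,2)$. By Shrikhande's classification of these graphs \cite{Sh}, it is the $4\times4$ rook graph if it has a 4-clique, and the Shrikhande graph otherwise. The summands in $25=4+7+14$ are thus the sizes of Families 1, 4 and 34 of \cite{DEGK}.

\end{document}
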